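\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cE}{\mathscr{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\mfrak}{\mathfrak{m}}
\newcommand{\pfrak}{\mathfrak{p}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}

\title{Fermat curves and the \'etale open topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
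Let $R \neq K$ be a quasi-excellent local domain with fraction field $K$.
Dittmann, Walsberg and Ye deduced from Gabber's local uniformization theorem that the \'etale open topology $\cE_K$ refines the $R$-adic topology, with equality for henselian $R$.
We give a short proof from textbook results, using no form of resolution of singularities.
It rests on an explicit criterion, valid in every Noetherian local domain: given a nonzero non-unit $t$ and a large integer $n$ invertible in $R$, an element $\alpha \in K$ is integral over $R$ as soon as $1+\alpha^n$ and $1+t\alpha^n$ are $n$th powers.
As a consequence, quasi-excellence can be weakened to finiteness of the normalization.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
This note concerns the \emph{\'etale open topology} $\cE_K$ over a field $K$, introduced by Johnson, Tran, Walsberg and Ye \cite{JTWY}.
For a $K$-variety $V$, its basic open subsets of $V(K)$ are the \emph{\'etale images}, the sets $f(W(K))$ with $f \colon W \to V$ an \'etale morphism of $K$-varieties.

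Suppose that $K$ is the fraction field of a local domain $R \neq K$.
The cosets $b + aR$ with $a \in K^\times$ and $b \in K$ then generate a field topology, the \emph{$R$-adic topology}, and so $V(K)$ carries a second topology.
Johnson, Walsberg and Ye \cite[Theorem~1.2]{JWY} showed that the $R$-adic topology is the finer of the two when $R$ is henselian, and the coarser when $R$ is regular.
Singular rings were treated by Dittmann, Walsberg and Ye, whose main theorem is as follows.

\begin{theorem}[{\cite[Theorem~1.3, Corollary~1.4]{DWY}}]\label{thm:main}
Assume that $R$ is quasi-excellent, and let $V$ be a $K$-variety.
Every $R$-adically open subset of $V(K)$ is $\cE_K$-open.
If $R$ is moreover henselian, the two topologies on $V(K)$ are equal.
\end{theorem}

\noindent
The difficulty is to find a nonempty \'etale image inside $R$.
For regular $R$, the proof in \cite{JWY} starts from a lemma of Jensen and Lenzing \cite[pp.~52, 55]{JL}: a $K$-point $(\alpha,\beta)$ on a suitable curve of genus one has $\alpha \in R$ or $1/\alpha \in R$.
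A valuation is then used to exclude the second case.
The proof in \cite{DWY} applies that lemma on regular schemes lying over $\Spec R$.
These are supplied by Gabber's weak local uniformization theorem \cite[Expos\'e~VII]{ILO}.

We keep the plan of combining a curve with a valuation, but we work with a regular ring lying \emph{below} the given one.
After completion, the Cohen structure theorem provides such a ring.
The price is that rational points become points of some bounded degree $d$.
We pay it by replacing the curve of genus one with a Fermat curve of degree greater than $2d$.
This leads to the following criterion.

\begin{theorem}\label{thm:integral}
Assume that $R$ is Noetherian, and let $t \in R$ be a nonzero non-unit.
For every sufficiently large integer $n$ which is invertible in $R$, and every $\alpha \in K$, if
\begin{equation}\label{eq:powers}\tag{$*$}
1+\alpha^n \quad\text{and}\quad 1+t\alpha^n \quad\text{are $n$th powers in $K$,}
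\end{equation}
then $\alpha$ is integral over $R$.
\end{theorem}

\noindent
Write $\overline R$ for the integral closure of $R$ in $K$.
Since \eqref{eq:powers} holds on an \'etale image containing $0$, we obtain:

\begin{corollary}\label{cor:topology}
Assume that $R$ is Noetherian.
\begin{enumerate}
\item If $\overline R$ is a finite $R$-module, then $\cE_K$ refines the $R$-adic topology.
\item If $R$ is henselian, then $\cE_K$ is the $\overline R$-adic topology.
It is the $R$-adic topology if and only if $\overline R$ is a finite $R$-module.
\end{enumerate}
\end{corollary}

\noindent
Quasi-excellent domains have finite normalization, so this contains Theorem~\ref{thm:main}.
The ``only if'' in (2) is \cite[Proposition~3.4]{DWY}, and the equivalence was proved for rings of dimension one in \cite[Corollary~3.5]{DWY}.

We prove Theorem~\ref{thm:integral} for complete rings in Section~\ref{section:complete} and in general in Section~\ref{section:general}, where we also deduce the statements on topologies.
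No result of \cite{DWY}, \cite{JWY} or \cite{JL} is assumed.

\section{Conventions and background}
\noindent
The letter $R$ always denotes a local domain which is not a field, with fraction field $K$.
The maximal ideal of a local ring $A$ is $\mfrak_A$.

\subsection{Topologies}
Varieties over $K$ are separated schemes of finite type.
Comparisons of topologies are understood to hold on $V(K)$ for every $K$-variety $V$.
The $R$-adic topology on $K$ is a Hausdorff field topology \cite[Theorem~2.2]{PZ}.
On $V(K)$ it is generated by the sets $\varphi^{-1}(O)$, where $\varphi$ is a regular function on an open subvariety of $V$ and $O \subseteq K$ is open.

\subsection{Commutative algebra}
We use the following standard results.

\begin{fact}\label{fact:algebra}
~
\begin{enumerate}
\item A complete Noetherian local domain is finite over a complete regular local subring.
\item A regular local ring is factorial, and its associated graded ring is a domain.
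\item Complete local rings are henselian.
A domain which is integral over a henselian local subring is itself local and henselian.
\item The completion $\widehat A$ of a Noetherian local ring $A$ is flat over $A$, and $I\widehat A \cap A = I$ for every ideal $I$ of $A$.
\item The normalization of a quasi-excellent domain is finite over it.
\end{enumerate}
\end{fact}

\noindent
For (1), (2) and (4) see \cite[Theorems 29.4; 20.3, 17.10; 8.14, 7.5]{Mat}.
For (3) and (5) see \cite[Tags 04GM, 04GH, 04GI; 07QV]{stacks}.

\subsection{Scheme theory}
A scheme which is smooth over a regular ring is regular, and a proper morphism with finite fibres is finite \cite[Tag~02LS]{stacks}.
We also need the semicontinuity theorem and its usual corollary, Grauert's theorem; see \cite[\S5]{Mum} or \cite[III.9.9, III.12.8, III.12.9]{Har}.

\begin{fact}\label{fact:grauert}
Let $A$ be a Noetherian local domain, $C$ a flat projective $A$-scheme, and $\cM$ a line bundle on $C$.
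Write $\cM_\pfrak$ for its restriction to the fibre $C_\pfrak$ over $\pfrak \in \Spec A$.
\begin{enumerate}
\item The Euler characteristic $\chi(\cM_\pfrak)$ does not depend on $\pfrak$.
\item We have $h^0(\cM_\pfrak) \geq h^0(\cM_{(0)})$ for all $\pfrak$.
\item If $h^0(\cM_\pfrak)$ does not depend on $\pfrak$, then $H^0(C,\cM)$ is a free $A$-module, and the map $H^0(C,\cM) \otimes_A \kappa(\pfrak) \to H^0(C_\pfrak,\cM_\pfrak)$ is bijective for all $\pfrak$.
\end{enumerate}
\end{fact}

\section{The complete case}\label{section:complete}
\noindent
For a ring $A$ in which the positive integer $n$ is invertible, let $C_A \subseteq \Pp^2_A$ be the Fermat curve
\[ Y^n = X^n + Z^n. \]
It is smooth over $A$.
Its fibres are smooth plane curves, so they are geometrically integral.
The main step of the proof is that points of small degree on this curve are integral points.

\begin{proposition}\label{prop:extend}
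Let $A$ be a regular local ring with fraction field $F$, let $L/F$ be a field extension of finite degree $d$, and let $D$ be the integral closure of $A$ in $L$.
If $n > 2d$ is invertible in $A$, then every $L$-point of $C_A$ extends to a $D$-point.
\end{proposition}

\noindent
We need a weak lower bound for the gonality of the Fermat curve.
The argument by counting fixed points is classical, compare \cite[V.1]{FK}.

\begin{lemma}\label{lem:gonality}
Let $k$ be a field, and let $n > 2d$ be invertible in $k$.
Every line bundle $\cM$ of degree at most $d$ on $C_k$ has $h^0(\cM) \leq 1$.
\end{lemma}

\begin{proof}
We may assume that $k$ is algebraically closed.
If $h^0(\cM) \geq 2$, the ratio of two independent sections is a nonconstant rational function $f$ of degree at most $d$.
Let $\sigma$ be the automorphism of $C_k$ which multiplies $Y$ by a primitive $n$th root of unity.
It has order $n$ and fixes the $n$ points with $Y = 0$.
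Replacing $f$ by $1/(f-c)$ for a suitable $c \in k$, we arrange that $f$ has no pole at these points.
Then $f - f\circ\sigma$ has at most $2d$ poles, counted with multiplicity, and at least $n$ zeros, so it is zero.
Hence $k(f)$ lies in the fixed field of $\sigma$, and $d \geq [k(C_k):k(f)] \geq n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:extend}]
The image of the given $L$-point is a closed point $P$ of the generic fibre $C_F$, of degree at most $d$.
Let $\Gamma$ be the closure of $P$ in $C_A$, with its reduced structure.
It suffices to show that $\Gamma$ is finite over $A$.
Indeed, the $L$-point is then given by a homomorphism from the finite $A$-algebra $\cO(\Gamma)$ to $L$, and its image lies in $D$.

The scheme $C_A$ is regular, so the prime divisor $\Gamma$ is a Cartier divisor by Fact~\ref{fact:algebra}(2).
Put $\cM = \cO(\Gamma)$.
Its restriction to $C_F$ is $\cO(P)$, which has degree at most $d$ and has a nonzero section vanishing at $P$.
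By Fact~\ref{fact:grauert}(1), the degree $\deg \cM_\pfrak = \chi(\cM_\pfrak) - \chi(\cO_{C_\pfrak})$ is the same on all fibres.
Fact~\ref{fact:grauert}(2) and Lemma~\ref{lem:gonality} therefore give
\[ 1 \leq h^0(\cO(P)) \leq h^0(\cM_\pfrak) \leq 1 \qquad\text{for all } \pfrak \in \Spec A. \]
By Fact~\ref{fact:grauert}(3), $H^0(C_A,\cM)$ is free on one generator $s$, and $s$ restricts to a nonzero section on every fibre.
In particular, $s$ has only finitely many zeros on each fibre.
Since $h^0(\cO(P)) = 1$, the section $s$ vanishes at $P$, and hence on $\Gamma$.
So the proper $A$-scheme $\Gamma$ has finite fibres, and it is finite over $A$.
\end{proof}

\begin{remark}
Proposition~\ref{prop:extend} can be viewed as a case of the principle that a rational map from a regular scheme to a proper scheme without rational curves is everywhere defined (see \cite[Proposition~6.2]{GLL}), the target being a symmetric power of $C_A$.
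The proof above does not use this principle.
Controlling points of bounded degree by the gonality is a familiar idea over number fields; see \cite{DK} for plane curves.
\end{remark}

\noindent
The second condition in \eqref{eq:powers} will be used as in Julia Robinson's definition of $\Zz_p$ in $\mathbb{Q}_p$ \cite{Rob}.

\begin{proof}[Proof of Theorem~\ref{thm:integral} for complete $R$]
By Fact~\ref{fact:algebra}(1), $R$ is finite over a complete regular local subring $A$, which is not a field.
Let $d = [K : \Frac(A)]$.
The integral closure of $A$ in $K$ is $\overline R$, and this ring is local by Fact~\ref{fact:algebra}(3).

By Fact~\ref{fact:algebra}(2), the $\mfrak_A$-adic order defines a discrete valuation on $\Frac(A)$.
Extend it to the finite extension $K$ and rescale, obtaining a valuation $v$ on $K$ with value group $\Zz$.
Then $v \geq 0$ on $\overline R$.
The prime ideal $\{x \in \overline R : v(x) > 0\}$ lies over $\mfrak_A$, so it is $\mfrak_{\overline R}$.
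In particular $v(t) > 0$.

Let $n > \max(2d, v(t))$ be invertible in $R$, and hence in $A$.
Suppose that $\alpha$ satisfies \eqref{eq:powers}.
If $v(\alpha) < 0$, then $v(t\alpha^n) < 0$, so $v(1+t\alpha^n) = v(t) + nv(\alpha)$ is not divisible by $n$.
This contradicts \eqref{eq:powers}.
Thus $v(\alpha) \geq 0$.

Now write $1+\alpha^n = \beta^n$ with $\beta \in K$.
By Proposition~\ref{prop:extend}, the point $(\alpha:\beta:1)$ of $C_A$ extends to an $\overline R$-point.
As $\overline R$ is local, this means that $(\alpha:\beta:1) = (a:b:c)$ for some $a,b,c \in \overline R$ which do not all lie in $\mfrak_{\overline R}$.
We have $v(a) \geq v(c)$ because $\alpha = a/c$, and then $v(b) \geq v(c)$ because $b^n = a^n + c^n$.
So $v(c) = 0$.
Hence $c$ is a unit of $\overline R$, and $\alpha \in \overline R$.
\end{proof}

\section{The general case}\label{section:general}

\subsection{Descent from the completion}
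It remains to observe that integrality can be tested on the irreducible components of the completion.

\begin{proof}[Proof of Theorem~\ref{thm:integral}]
Let $\pfrak_1,\ldots,\pfrak_r$ be the minimal primes of $\widehat R$, and put $R_i = \widehat R/\pfrak_i$.
By flatness, a nonzero element of $R$ is not a zero divisor in $\widehat R$, so it lies in no $\pfrak_i$.
Thus each $R \to R_i$ is an injective local homomorphism into a complete Noetherian local domain.
Take $n$ invertible in $R$ and so large that the complete case applies to every pair $(R_i,t)$.

Let $\alpha = a/b$ satisfy \eqref{eq:powers}, where $a,b \in R$ and $b \neq 0$.
Then $\alpha$ is integral over each $R_i$.
Clearing denominators and lifting coefficients, we find homogeneous polynomials $G_i \in \widehat R[X,Y]$ with $G_i(1,0) = 1$ and $G_i(a,b) \in \pfrak_i$.
The product of the $G_i(a,b)$ is nilpotent, so some power of $G_1 \cdots G_r$ vanishes at $(a,b)$.
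If this power has degree $N$, then $a^N \in I\widehat R$, where $I$ is the ideal of $R$ generated by $a^{N-1}b, a^{N-2}b^2, \ldots, b^N$.
By Fact~\ref{fact:algebra}(4), $a^N \in I$.
Dividing by $b^N$ gives a monic equation for $\alpha$ over $R$.
\end{proof}

\subsection{Comparison of the topologies}
The next two lemmas do not require $R$ to be Noetherian.
They are due to Johnson, Walsberg and Ye \cite[Sections 1 and 3]{JWY}, and we include the proofs for completeness.

\begin{lemma}\label{lem:open}
If $R$ contains an \'etale image $U \subseteq K$ with $0 \in U$, then $\cE_K$ refines the $R$-adic topology.
\end{lemma}

\begin{proof}
A basic neighbourhood $b + aR$ of $b \in K$ contains the \'etale image $b + aU$, which contains $b$.
So every $R$-adically open $O \subseteq K$ is a union of \'etale images.
\'Etale morphisms are stable under base change and under composition with open immersions.
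Hence $\varphi^{-1}(O)$ is a union of \'etale images in $V(K)$ for every regular function $\varphi$ on an open subvariety of a $K$-variety $V$.
\end{proof}

\begin{lemma}\label{lem:hensel}
If $R$ is henselian, then every \'etale image is $R$-adically open.
\end{lemma}

\begin{proof}
Let $f \colon W \to V$ be \'etale, $w \in W(K)$ and $p = f(w)$.
We show that $f(W(K))$ is an $R$-adic neighbourhood of $p$.
\'Etale morphisms are locally standard \'etale \cite[Tag~02GT]{stacks}.
So we may assume that $V$ is affine and that $W \subseteq V \times \Aa^1$ is given by $g = 0 \neq h$, where $g,h \in \cO(V)[Y]$ and $\partial g/\partial Y$ is invertible on $W$.
After translating $Y$ we have $w = (p,0)$.

Write $g = \sum_i g_iY^i$, so that $g_0(p) = 0 \neq g_1(p)$.
The functions $u = -g_0/g_1$ and $c_i = g_iu^{i-1}/g_1$ for $i \geq 2$ are regular near $p$ and vanish at $p$, and
\[ g(uT) = g_1u\Big(-1 + T + \sum_{i \geq 2} c_iT^i\Big). \]
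For $q \in V(K)$ close to $p$, all $c_i(q)$ lie in the open set $\mfrak_R$.
By henselianity the bracket, evaluated at $q$, then has a root in $1 + \mfrak_R$.
So $g(q,y_q) = 0$ for some $y_q \in u(q)R$.
As $q$ tends to $p$, $y_q$ tends to $0$.
Hence $h(q,y_q) \neq 0$, and so $(q,y_q) \in W(K)$, for all $q$ close enough to $p$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:topology}]
Choose $t$ and $n$ as in Theorem~\ref{thm:integral}.
Let $W \subseteq \Aa^3_K$ be given by
\[ Y_1^n = 1 + X^n, \qquad Y_2^n = 1 + tX^n, \qquad Y_1Y_2 \neq 0. \]
The projection $X \colon W \to \Aa^1_K$ is \'etale, since $n$ is invertible in $K$.
The corresponding \'etale image $U \subseteq K$ contains $0$, and $U \subseteq \overline R$ by Theorem~\ref{thm:integral}.

(1) If $\overline R$ is a finite $R$-module, then $c\overline R \subseteq R$ for some $c \in K^\times$.
So $R$ contains the \'etale image $cU$, and Lemma~\ref{lem:open} applies.

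(2) The domain $\overline R$ is local and henselian by Fact~\ref{fact:algebra}(3), and it is not a field.
Lemmas~\ref{lem:open} and~\ref{lem:hensel}, applied to $\overline R$, show that $\cE_K$ is the $\overline R$-adic topology.
This equals the $R$-adic topology exactly when $c\overline R \subseteq R$ for some $c \in K^\times$.
As $R$ is Noetherian, such a $c$ exists if and only if $\overline R$ is a finite $R$-module.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Fact~\ref{fact:algebra}(5), $\overline R$ is a finite $R$-module.
Both assertions now follow from Corollary~\ref{cor:topology}.
\end{proof}

\end{document}
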